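\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title{Singularities of lattice sums of graphs and root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polar divisor of the graph zeta-function of every connected graph, for every lattice in every dimension and every momentum. The result holds more generally for sums of products of power kernels attached to a rational hyperplane arrangement. We also express the residues by Feynman integrals and compute the limits at non-positive even integer points. The same method gives the complete list of true singularities of the multi-variable zeta-function of every root system.
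\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Epstein \cite{Ep} showed that, for a lattice $\Lambda\subset\R^d$, the series $\sum_{x\in\Lambda\setminus\{0\}}|x|^{-s}$ is meromorphic in $s$ with a single pole. Its many-body analogue is attached to a graph. One places the vertices at points of $\Lambda$, gives the edge $e=uv$ the weight $|x_u-x_v|^{-s_e}$, and sums over all placements up to translation. These \emph{graph zeta-functions} give the coefficients of perturbation series for quantum lattice models with long-range interactions. Buchheit and Rupp \cite{BR} study them for arbitrary graphs in the region $\Re s_e>d$, and Buchheit and Busse \cite{BB} constructed their meromorphic continuation for cycles.

For $d=1$ one may use any rational hyperplane arrangement in place of a graph. Such sums go back to Zagier \cite{Za}. Au and Onodera \cite{AO} recently studied them at the origin, with all exponents equal. Summing over one chamber of a Weyl arrangement gives the multi-variable zeta-functions of root systems of Komori, Matsumoto and Tsumura \cite{MT,KMT}.

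The existence of a continuation is not the main difficulty for these series. After cutting the range of summation into cones, one can appeal to the theory of Dirichlet series attached to polynomials \cite{Li,Es}. That theory gives many candidate polar hyperplanes, and the problem is to decide which of them are true singularities. The answer is known for Euler--Zagier sums \cite{AET}, for Mordell--Tornheim sums \cite{MNOT}, and for some root systems of small rank, such as $A_2$ and $A_3$ \cite{MT}. As far as we know, it has remained open for general graphs and for general root systems. In this paper we solve the problem in both cases.

A small example shows what has to be decided. For the triangle and $\Lambda=\Z$ the series is
\begin{equation}\label{eq:triangle}
 \sum_{\substack{m,n\in\Z\\ mn(m+n)\neq0}}|m|^{-s_1}|m+n|^{-s_2}|n|^{-s_3}.
\end{equation}
Expanding $|m+n|^{-s_2}$ for large $m$ suggests poles at $s_1+s_2=1,0,-1,\ldots$. The first three residues are
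\begin{equation}\label{eq:triangle-res}
 4\zeta(s_3),\qquad 0,\qquad -2s_1s_2\,\zeta(s_3-2).
\end{equation}
For a larger graph a residue is a lattice sum of Feynman integrals. In general these integrals are defined only by analytic continuation, and the sum oscillates when a momentum is present. So non-vanishing cannot be read off from positivity.

We use the sector decomposition of Hepp and Speer \cite{He,Sp}, together with the principle, familiar from the expansion by regions \cite{BS}, that integrals without a scale vanish. For continuous Feynman integrals, the relation between poles, Newton polytopes and connected matroids is known; see \cite{Sp,NP,Pa}. The additional work for lattice sums lies in the infinite families of shifted poles. We treat them by reducing each residue to a one-loop integral along an ear decomposition, and by a non-vanishing lemma for twisted theta series.

\section{Notations and statement of main results}\label{sec-2}

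We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Let $E$ be a non-empty finite set, and let $\ell_e$ $(e\in E)$ be non-zero linear forms on $\R^r$ with integer coefficients which span the dual space. For $D\subset E$, let $\rho(D)$ be the rank of $(\ell_e)_{e\in D}$, and put
\[
 K_D=\{z\in\Z^r\mid \ell_e(z)=0\ (e\in D)\}.
\]
Fix a lattice $\Lambda\subset\R^d$ of rank $d\geq1$ and covolume $v$. For $x\in(\R^d)^r$ we regard $\ell_e(x)$ as a vector of $\R^d$. Put $L=\Lambda^r$ and $L_D=K_D\otimes\Lambda\subset L$. For $\bs=(s_e)\in\C^E$ and $S\subset E$ we write $\bs(S)=\sum_{e\in S}s_e$ and $\bs_S=(s_e)_{e\in S}$.

\begin{definition}
For a unitary character $\chi$ of $L$, we define
\begin{equation}\label{eq:Z}
 Z(\bs;\chi)=\sum_{\substack{x\in L\\ \ell_e(x)\neq0\ (e\in E)}}\chi(x)\prod_{e\in E}|\ell_e(x)|^{-s_e}.
\end{equation}
\end{definition}

This series converges absolutely if all $\Re s_e>d$. Indeed, the factors belonging to a basis are summable and the other factors are bounded.

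A family of linear forms is \emph{connected} if it cannot be divided into two non-empty parts whose ranks add up to the rank of the family. For $\emptyset\neq S\subset E$ put
\[
 k(S)=r-\rho(E\setminus S).
\]
This is the rank of $K_{E\setminus S}$, and we have $k(S)\leq\rho(S)$.

\begin{definition}
The set $S$ is \emph{irreducible} if $k(S)\geq1$ and the restrictions of the forms $\ell_e$ $(e\in S)$ to $K_{E\setminus S}$ form a connected family.
\end{definition}

Our first main result is the following.

\begin{theorem}\label{thm:poles}
The function $Z(\bs;\chi)$ continues meromorphically to $\C^E$. Its polar divisor is the sum, with multiplicity one, of exactly those hyperplanes
\begin{equation}\label{eq:H}
 \bs(S)=d\,k(S)-2j\qquad(\emptyset\neq S\subset E,\ j\in\N_0)
\end{equation}
which satisfy the following three conditions.
\begin{enumerate}
\item[(i)] $S$ is irreducible.
\item[(ii)] $\chi$ is trivial on $L_{E\setminus S}$.
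\item[(iii)] $j=0$ or $\rho(S)>k(S)$.
\end{enumerate}
\end{theorem}

The residues are given by \eqref{eq:res} below. For $\chi=1$ the polar divisor depends only on $d$ and on the matroid of the forms. In particular, no choice of lattice removes a polar hyperplane.

\begin{corollary}\label{cor:conv}
The series \eqref{eq:Z} converges absolutely if and only if $\Re\bs(S)>d\,k(S)$ for every irreducible $S$.
\end{corollary}

Polar hyperplanes may pass through non-positive even integer points. Nevertheless the limits at these points do not depend on the direction. Put
\[
 \beta=\sum_{D\subset E,\ \rho(D)=r}(-1)^{|D|}.
\]
This is the constant term of the characteristic polynomial of the arrangement.

\begin{theorem}\label{thm:values}
Let $\mathbf n\in\N_0^E$, and let $\mathbf w\in\C^E$ satisfy $\mathbf w(S)\neq0$ for all non-empty $S\subset E$. Then
\[
 \lim_{\eps\to0}Z(-2\mathbf n+\eps\mathbf w;\chi)=
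 \begin{cases}\beta&(\mathbf n=0),\\ 0&(\mathbf n\neq0).\end{cases}
\]
\end{theorem}

For $d=1$, $\chi=1$ and equal exponents, the value $\beta$ was found by Au and Onodera \cite{AO}.

Next we consider sums over positive integers. Let $l_e(m)=\sum_{i=1}^ra_{ei}m_i$ $(e\in E)$ be non-zero forms with real coefficients $a_{ei}\geq0$. Assume that $\{1,\ldots,r\}\subset E$ and $l_i(m)=m_i$ for $1\le i\le r$. Put
\begin{equation}\label{eq:zetaA}
 \zeta_A(\bs)=\sum_{m\in\N^r}\prod_{e\in E}l_e(m)^{-s_e}.
\end{equation}
Let $\mathcal G$ be the graph on $\{1,\ldots,r\}$ in which two indices are adjacent when some form involves both of them. For $I\subset\{1,\ldots,r\}$ put
\[
 S(I)=\{e\in E\mid a_{ei}>0\text{ for some }i\in I\}.
\]

\begin{theorem}\label{thm:cone}
The function $\zeta_A(\bs)$ continues meromorphically to $\C^E$. Its polar divisor is the sum, with multiplicity one, of the hyperplanes
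\[
 \bs(S(I))=|I|-j,
\]
where $I$ runs over the non-empty sets inducing a connected subgraph of $\mathcal G$. Here $j=0$ if $I$ is a connected component of $\mathcal G$, and $j$ runs over all of $\N_0$ otherwise.
\end{theorem}

Let $\Delta$ be an irreducible reduced root system of rank $r$, with positive roots $\Delta_+$ and fundamental weights $\omega_1,\ldots,\omega_r$. Its zeta-function is
\[
 \zeta_r(\bs;\Delta)=\sum_{m\in\N^r}\prod_{\alpha\in\Delta_+}\langle\alpha^\vee,m_1\omega_1+\cdots+m_r\omega_r\rangle^{-s_\alpha}.
\]
The simple coroots give the coordinate forms. The highest coroot involves every $m_i$, so $\mathcal G$ is complete. Hence we obtain the following.

\begin{corollary}\label{cor:root}
The true singularities of $\zeta_r(\bs;\Delta)$ are the hyperplane $\sum_{\alpha\in\Delta_+} s_\alpha=r$ and the hyperplanes
\[
 \sum_{\substack{\alpha\in\Delta_+\\ \langle\alpha^\vee,\omega_i\rangle>0\text{ for some }i\in I}}s_\alpha=|I|-j
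 \qquad(\emptyset\neq I\subsetneq\{1,\ldots,r\},\ j\in\N_0).
\]
All of them are simple poles.
\end{corollary}

\begin{remark}
These statements concern independent exponents. On the line where all $s_e$ are equal, several polar hyperplanes can meet and their contributions can cancel. We do not determine these cancellations.
\end{remark}

Section \ref{sec-3} contains examples, and Sections \ref{sec-4} and \ref{sec-5} prepare the analytic tools. The three theorems are proved in Sections \ref{sec-6}, \ref{sec-7} and \ref{sec-8}.

\section{Examples}\label{sec-3}

\begin{example}
Let $G$ be a connected loopless multigraph on $\{0,\ldots,r\}$. Put $x_0=0$ and $\ell_e(x)=x_u-x_v$ for $e=uv$. Choose terminals $a,b$ and a momentum $p\in\R^d$, and put
\[
 \chi(x)=e^{-2\pi\sqrt{-1}\,p\cdot(x_b-x_a)}.
\]
Then \eqref{eq:Z} is the graph zeta-function of \cite{BR} with pure power kernels.

The irreducible sets correspond to the partitions of the vertex set into $q\geq2$ connected parts such that contracting the parts gives a graph without a cut vertex. The set $S$ consists of the edges between different parts, and $k(S)=q-1$. Condition (ii) says that $a$ and $b$ lie in the same part or that $p$ lies in the dual lattice. The inequality $\rho(S)>k(S)$ holds unless $S$ is the edge set of a block of $G$. Finally, $\beta$ is the linear coefficient of the chromatic polynomial of $G$.
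\end{example}

\begin{example}
Let $G$ be a cycle and $\chi=1$. The irreducible sets are all $S$ with $q=|S|\geq2$. Put $F=E\setminus S$. By \eqref{eq:res} and \eqref{eq:Dirichlet} below, the residue along $\bs(S)=d(q-1)-2j$ is
\begin{multline*}
 \frac{2(-1)^j\pi^{d(q-1)/2}}{j!\,\Gamma(d/2+j)\,v^{q-1}}
 \prod_{e\in S}\frac{\Gamma((d-s_e)/2)}{\Gamma(s_e/2)}\\
 \times\sum_{y\in(\Lambda\setminus\{0\})^F}\Bigl|\sum_{f\in F}y_f\Bigr|^{2j}\prod_{f\in F}|y_f|^{-s_f}
\end{multline*}
for large $\Re\bs_F$, where $0^0=1$. For the series \eqref{eq:triangle} this gives the two non-zero values in \eqref{eq:triangle-res}.
\end{example}

\begin{example}
For the complete graph on four vertices and $\chi=1$, there are seven infinite families of poles with $k(S)=1$ and six with $k(S)=2$. The only other pole is $\bs(E)=3d$.

For the root system $A_3$, Corollary \ref{cor:root} gives six infinite families and one further hyperplane, in agreement with \cite{MT}. For $E_8$ it gives $254$ infinite families and one further hyperplane in $\C^{120}$.
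\end{example}

\section{Mellin transforms of tame functions}\label{sec-4}

Let $U$ be a set with $n+1$ elements. Let $f$ be a function on $\R_{>0}^U$ which is homogeneous of degree $h\in\Z$. For an ordering $\sigma=(\sigma_0,\ldots,\sigma_n)$ of $U$, put $u_i=t_{\sigma_i}/t_{\sigma_{i-1}}$ $(1\le i\le n)$. Let $f_\sigma(u)$ be the restriction of $f$ to $t_{\sigma_0}=1$.

\begin{definition}
We call $f$ \emph{tame} if, for each $\sigma$, there is $a\in\N$ such that $(u_1\cdots u_n)^af_\sigma(u)$ extends to a $C^\infty$ function on $[0,\infty)^n$.
\end{definition}

Laurent monomials are tame. Products and partial derivatives of tame functions are tame. On the affine space $\{\bs\in\C^U\mid\bs(U)=-h\}$, the numbers $z_i=s_{\sigma_i}+\cdots+s_{\sigma_n}$ $(1\le i\le n)$ are coordinates. For tame $f$ and large $\Re z_i$ put
\[
 \M_\sigma[f](\bs)=\int_{(0,1]^n}f_\sigma(u)\prod_{i=1}^nu_i^{z_i}\frac{du_i}{u_i}.
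\]
This is the integral of $f(t)t^{\bs}$, for the Haar measure, over the sector $t_{\sigma_0}\geq\cdots\geq t_{\sigma_n}$ of $\R_{>0}^U/\R_{>0}$.

Integration by parts continues $\M_\sigma[f]$ meromorphically, with at most simple poles on the hyperplanes $z_i=-m$ $(m\in\Z)$. The residue on $z_i=-m$ is the integral of the same kind, in the remaining variables, of the coefficient of $u_i^m$ in the expansion of $f_\sigma$. We define
\[
 \M[f]=\sum_\sigma\M_\sigma[f],
\]
where each term is continued separately. For $n=0$ this means $\M[f]=f(1)$.

\begin{lemma}\label{lm:Mellin}
Let $f$ be tame.
\begin{enumerate}
\item[(i)] If $f(t)t^{\bs}$ is integrable on $\R_{>0}^U/\R_{>0}$ for $\bs$ in a non-empty open set, then its integral equals $\M[f](\bs)$ there.
\item[(ii)] Let $P$ be a homogeneous polynomial with non-negative coefficients whose Newton polytope has dimension $n$. Then $P^{-N}f\,t^{\bs}$ is integrable for $\bs$ in a non-empty open set containing real points, provided that $N$ is large.
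\item[(iii)] Let $\mathbf 1_e$ be the $e$-th unit vector and $\theta_e=t_e\partial/\partial t_e$. Then
\[
 \M[t_e^{\pm1}f](\bs)=\M[f](\bs\pm\mathbf 1_e),\qquad \M[\theta_ef]=-s_e\M[f].
\]
\item[(iv)] Let $\emptyset\neq T\subsetneq U$. If $f$ is a finite sum of functions homogeneous in the variables $t_T$, then $\M[f]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Absolute convergence of a sector integral persists when the $\Re z_i$ increase. So a convergent sector integral agrees with its continuation, and (i) follows.

Put $\|t\|=\log(\max t_e/\min t_e)$ and fix $b\in U$. Tameness gives $|f(t)|\leq Ct_b^he^{C\|t\|}$. If $w$ is a relative interior point of the Newton polytope of $P$, then $t^w/P(t)\leq C'e^{-\delta\|t\|}$ for some $\delta>0$. Hence (ii) holds near $\bs=Nw-h\mathbf 1_b$.

The first formula in (iii) is clear. For the second, take
\[
 P=\sum_\sigma\prod_{i=0}^nt_{\sigma_i}^{n-i}.
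\]
Its Newton polytope is the permutohedron. For each ordering, $P$ is a monomial times a polynomial in $u$ with non-negative coefficients and constant term $1$. Thus $1/P$ is tame. Put $g=P^{-N}f$. Since $\theta_eP/P$ is bounded, the estimate above shows that, for large $N$, both $gt^{\bs}$ and $(\theta_eg)t^{\bs}$ are integrable for $\bs$ in a common open set. There the integral of $\theta_e(gt^{\bs})$ vanishes, so the formula holds for $g$. By the first formula it holds for every monomial multiple of $g$, and hence for $f=P^Ng$.

In (iv), $f$ is annihilated by $p(\sum_{e\in T}\theta_e)$ for some polynomial $p\neq0$. Hence $p(-\bs(T))\M[f]=0$. Since $\bs(T)$ is not constant on $\bs(U)=-h$, we get $\M[f]=0$.
\end{proof}

For $\emptyset\neq T\subsetneq U$ and $T^c=U\setminus T$, a tame function has an asymptotic expansion
\[
 f(\eps t_T,t_{T^c})\sim\sum_{m\gg-\infty}\eps^mf_{T,m}(t)\qquad(\eps\to0+).
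\]
The coefficient $f_{T,m}$ has degree $m$ in $t_T$ and degree $h-m$ in $t_{T^c}$.

\begin{lemma}\label{lm:residue}
The poles of $\M[f]$ are at most simple and lie on the hyperplanes $\bs(T)+m=0$. Suppose that $f_{T^c,h-m}=0$, and that
\[
 f_{T,m}=\sum_\nu a_\nu(t_T)b_\nu(t_{T^c})
\]
is a finite sum with $a_\nu$ tame of degree $m$ and $b_\nu$ tame of degree $h-m$. Then the restriction of $(\bs(T)+m)\M[f]$ to this hyperplane is
\[
 \sum_\nu\M[a_\nu](\bs_T)\,\M[b_\nu](\bs_{T^c}).
\]
\end{lemma}

\begin{proof}
The first assertion holds for each $\M_\sigma$. Only the orderings having $T$ or $T^c$ as a final segment can contribute to the residue. Those ending in $T^c$ contribute integrals of $f_{T^c,h-m}=0$.

An ordering ending in $T$ is a pair consisting of an ordering of $T^c$ and an ordering of $T$. It contributes the integral of $f_{T,m}t^{\bs}$, with the variable $u_i$ that links the two segments set equal to $1$. On the hyperplane, $f_{T,m}t^{\bs}$ is invariant under scaling $t_T$ and $t_{T^c}$ separately. So the integral of each term $a_\nu b_\nu t^{\bs}$ is a product of two sector integrals. Summing over the pairs of orderings gives the formula.
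\end{proof}

We apply these notions to a non-homogeneous function $f$ on $\R_{>0}^E$ by taking $U=E\sqcup\{0\}$ and considering $f(t/t_0)$. Then $\M[f]$ is a function of $\bs\in\C^E$. It is unchanged if we multiply by a power of $t_0$, and we always put $t_0=1$.

\section{Two lemmas on theta series}\label{sec-5}

In the first lemma the forms must span the dual space, but some of them may be zero.

\begin{lemma}\label{lm:tame}
For any polynomial $P$ on $(\R^d)^r$, the function
\[
 \sum_{x\in L}\chi(x)P(x)\exp\Bigl(-\pi\sum_{e\in E}t_e^2|\ell_e(x)|^2\Bigr)
\]
is tame. It remains tame if we impose $\ell_e(x)\neq0$ for all $e$ in a given subset of $E$. Moreover, if $\Psi(t)$ is the determinant of the quadratic form $\sum_et_e^2\ell_e^2$ on $\Z^r$, then $\Psi^{-1/2}$ is tame.
\end{lemma}

\begin{proof}
Fix an ordering of $E\sqcup\{0\}$. Let $b_1,\ldots,b_r$ be, in order, the elements of $E$ whose forms are independent of all earlier forms. After a change of basis of $\Z^r$, the form $\ell_{b_i}$ involves only $x_1,\ldots,x_i$, and it does involve $x_i$. Any $\ell_e$ involves only those $x_i$ for which $b_i$ does not come after $e$. For such $i$, the ratio $t_e/t_{b_i}$ is a monomial in $u$ with non-negative exponents.

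Put $y_i=t_{b_i}x_i$. Then $\sum_e t_e^2\ell_e^2$ becomes a quadratic form $A_u(y)$ whose coefficients are polynomials in $u$. It is positive definite for every $u\in[0,\infty)^n$, because the forms $t_{b_i}\ell_{b_i}$ are triangular in $y$ with constant non-zero diagonal entries. We have $\Psi=\det A_u\cdot\prod_it_{b_i}^2$, which proves the last assertion.

For the first assertion we may assume that $P$ is a monomial. Up to a Laurent monomial in $t$, the summand is $\chi(x)P(y)e^{-\pi A_u(y)}$. Apply Poisson summation in those $x_i$ for which $b_i$ comes after $0$. Up to a constant and another Laurent monomial, we obtain
\begin{equation}\label{eq:G}
 \sum_{m}c(m)\,G(u;m_1/w_1,\ldots,m_r/w_r),\qquad |c(m)|=1.
\end{equation}
If $b_i$ comes before $0$, then $m_i$ runs over $\Lambda$ and $w_i=1/t_{b_i}$. Otherwise $m_i$ runs over a translate of the dual lattice and $w_i=t_{b_i}$. In both cases $w_i$ is a monomial in $u$ with non-negative exponents. The function $G$ and all its $u$-derivatives are Schwartz functions of the remaining variables, locally uniformly in $u\in[0,\infty)^n$.

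The non-zero values of $m_i$ are bounded away from $0$. Hence, if $m_i\ne0$ and $u_l$ divides $w_i$, then $1/u_l=O(|m_i|/w_i)$ for bounded $u$. It follows that each $u$-derivative of a term of \eqref{eq:G} is
\[
 O\Bigl(\prod_{i:\,m_i\neq0}(w_i/|m_i|)^N\Bigr)
\]
for every $N$. So all derivatives of \eqref{eq:G} are bounded on bounded sets, and \eqref{eq:G} extends smoothly to $[0,\infty)^n$.

The second assertion follows from the first by inclusion and exclusion over the lattices $L_D$.
\end{proof}

The next lemma replaces positivity when $\chi$ is non-trivial.

\begin{lemma}\label{lm:nonzero}
Let $j\in\N_0$, and let $\eta$ be a linear form on $\R^r$, with $\eta\neq0$ if $j\geq1$. Then the series
\[
 \sum_{\substack{x\in L\\ \ell_e(x)\neq0\ (e\in E)}}\chi(x)|\eta(x)|^{2j}\prod_{e\in E}|\ell_e(x)|^{-s_e},
\]
which converges when all $\Re s_e$ are large, is not identically zero.
\end{lemma}

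\begin{proof}
Put $P(x)=(\eta(x)\cdot\eta(x))^j$ and $q(x)=\sum_e|\ell_e(x)|^2$. The series is a product of gamma factors and the Mellin transform of the corresponding theta series; see \eqref{eq:gamma} below. The Mellin transform is injective, so it suffices to show that
\[
 \vartheta(\eps)=\sum_{\substack{x\in L\\ \ell_e(x)\neq0\ (e\in E)}}\chi(x)P(x)e^{-\pi\eps^2q(x)}
\]
is non-zero for small $\eps>0$.

Let $X$ run over the intersections of the hyperplanes $\ker\ell_e\subset\R^r$, including $\R^r$ itself, and put $X'=X\otimes\R^d$. By M\"obius inversion,
\[
 \vartheta=\sum_X\mu(X)\vartheta_X,
\]
where $\vartheta_X$ is the unrestricted sum over $L\cap X'$. By Rota's sign theorem \cite{Ro}, $\mu(X)$ is non-zero and has sign $(-1)^{r-\dim X}$. Only those $X$ for which $P$ is not identically zero on $X'$ contribute. We call them relevant.

Let $\langle\cdot,\cdot\rangle$ be the inner product associated with $q$. Put
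\[
 \Xi_X=\{\xi\in X'\mid e^{2\pi\sqrt{-1}\langle\xi,x\rangle}=\chi(x)\text{ for all }x\in L\cap X'\},
\]
which is a translate of a lattice. Poisson summation gives
\begin{equation}\label{eq:thetaX}
 \vartheta_X(\eps)=\frac{c_X}{\eps^{d\dim X}}\sum_{\xi\in\Xi_X}e^{-\pi q(\xi)/\eps^2}
 \int_{X'}P\Bigl(\frac{y}{\eps}+\frac{\sqrt{-1}\,\xi}{\eps^2}\Bigr)e^{-\pi q(y)}dy
\end{equation}
with $c_X>0$. Let $\delta$ be the minimum of $q(\xi)$ over all relevant $X$ and all $\xi\in\Xi_X$. It is attained by finitely many pairs $(X,\xi)$, and the sum of all other terms is exponentially smaller than $e^{-\pi\delta/\eps^2}$.

If $\delta=0$, each minimal pair contributes to \eqref{eq:thetaX} a positive multiple of $\eps^{-d\dim X-2j}$.

Suppose that $\delta>0$. Then $X=\{0\}$ is not relevant, so $j\geq1$. Let $(X,\xi)$ be a minimal pair. The space $X$ is spanned by the one-dimensional intersections that it contains, so one of them, say $Y$, is relevant. The orthogonal projection of $\xi$ to $Y'$ belongs to $\Xi_Y$. By the minimality of $\delta$ it is not shorter than $\xi$, and therefore $\xi\in Y'$. Since $\xi\neq0$ and $\eta|_Y\neq0$, we have $\eta(\xi)\neq0$. Thus the contribution of $(X,\xi)$ to \eqref{eq:thetaX} is asymptotic to a positive multiple of
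\[
 (-1)^j\eps^{-d\dim X-4j}e^{-\pi\delta/\eps^2}.
\]

In both cases the dominant terms of $\vartheta$ come from the minimal pairs with largest $\dim X$. These terms all have the same sign, so they cannot cancel.
\end{proof}

\section{Proof of Theorem \ref{thm:poles}}\label{sec-6}

Put $\gamma(s)=2\pi^{s/2}/\Gamma(s/2)$. For $y\neq0$ and $\Re s>0$ we have
\begin{equation}\label{eq:gamma}
 |y|^{-s}=\gamma(s)\int_0^\infty e^{-\pi t^2|y|^2}t^s\frac{dt}{t}.
\end{equation}
By Lemma \ref{lm:tame}, the function
\[
 \Theta(t)=\sum_{\substack{x\in L\\ \ell_e(x)\neq0\ (e\in E)}}\chi(x)\exp\Bigl(-\pi\sum_{e\in E}t_e^2|\ell_e(x)|^2\Bigr)
\]
is tame. Lemma \ref{lm:Mellin}(i) gives
\begin{equation}\label{eq:ZM}
 Z(\bs;\chi)=\prod_{e\in E}\gamma(s_e)\cdot\M[\Theta](\bs).
\end{equation}
This proves the continuation. By Lemma \ref{lm:residue}, the poles are at most simple and lie on hyperplanes $\bs(S)+m=0$ with $\emptyset\neq S\subset E$ and $m\in\Z$.

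Fix $S$, and put $F=E\setminus S$, $K=K_F$ and $k=k(S)$. We determine the residues in three steps.

\bigskip
{\it The first step: a formula for the residues.}
The function $\Theta(\lambda t_S,t_F)$ decays exponentially as $\lambda\to\infty$. So all its coefficients for the complementary set $F\sqcup\{0\}$ vanish, as Lemma \ref{lm:residue} requires. It remains to expand $\Theta(\eps t_S,t_F)$.

Let $\Psi_S(t)$ be the determinant of $\sum_{e\in S}t_e^2\ell_e^2$ on $K$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:Psi}
 \Psi_S(t)=\sum_B\det(\ell_e|_K)_{e\in B}^2\prod_{e\in B}t_e^2,
\end{equation}
where $B$ runs over the bases of the family $(\ell_e|_K)_{e\in S}$. Also put
\[
 Q_S(t;x)=\min_{z\in K\otimes\R^d}\sum_{e\in S}t_e^2|\ell_e(x+z)|^2.
\]
This is a quadratic form in $x$ modulo $K\otimes\R^d$, and $\Psi_SQ_S$ is a polynomial in $t$.

Write $\Theta=\sum_{D\subset S}(-1)^{|D|}\Theta^{(D)}$, where $\Theta^{(D)}$ is the sum over those $x\in L_D$ with $\ell_f(x)\neq0$ for all $f\in F$. In $\Theta^{(\emptyset)}(\eps t_S,t_F)$ we apply Poisson summation on each coset of $L_F$. The non-zero frequencies contribute $O(e^{-c/\eps^2})$, uniformly in the coset. So $\Theta^{(\emptyset)}$ is exponentially small if $\chi$ is non-trivial on $L_F$. If $\chi$ is trivial on $L_F$, then
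\begin{multline}\label{eq:expansion}
 \Theta^{(\emptyset)}(\eps t_S,t_F)\sim v^{-k}\Psi_S(t)^{-d/2}\sum_{j=0}^\infty\frac{(-\pi)^j}{j!}\eps^{2j-dk}\\
 \times\sideset{}{'}\sum_{x\in L/L_F}\chi(x)Q_S(t;x)^j\exp\Bigl(-\pi\sum_{f\in F}t_f^2|\ell_f(x)|^2\Bigr).
\end{multline}
The prime means that $\ell_f(x)\neq0$ for all $f\in F$. Expand $Q_S^j$ in monomials of $x$. By Lemma \ref{lm:tame}, each coefficient in \eqref{eq:expansion} is then a finite sum of products of a tame function of $t_S$ and a tame function of $t_F$.

The same computation applies to $\Theta^{(D)}$, with $K_D$ in place of $\Z^r$. The resulting functions of $t_S$ do not depend on $t_e$ for $e\in D$. Hence, if $|S|\geq2$, the terms with $D\neq\emptyset$ contribute no residue, by Lemma \ref{lm:Mellin}(iv).

Suppose that $S=\{e\}$. The term $D=S$ has only the exponent $m=0$. If $k=0$, the exponents in \eqref{eq:expansion} are $m=2j$. If $k=1$, then $Q_S=0$ and the only exponent is $m=-d$. The poles at $s_e=0,-2,-4,\ldots$ are cancelled by $\gamma(s_e)$. So only $s_e=d$ remains, and only when $k=1$.

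We conclude that every pole is of the form \eqref{eq:H} and satisfies (ii). For large $\Re\bs_F$, the residue along each remaining candidate is
\begin{equation}\label{eq:res}
 \frac{(-\pi)^j}{j!\,v^k}\prod_{e\in S}\gamma(s_e)\cdot\M[g_S](\bs_S),
\end{equation}
where
\begin{equation}\label{eq:g}
 g_S(t)=\Psi_S(t)^{-d/2}\sideset{}{'}\sum_{x\in L/L_F}\chi(x)Q_S(t;x)^j\prod_{f\in F}|\ell_f(x)|^{-s_f}.
\end{equation}

Lemma \ref{lm:nonzero} applies to the forms $\ell_f$ $(f\in F)$ on $\Z^r/K$. If $F=\emptyset$ and $j=0$, the series in that lemma is read as $1$. For $|S|=k=1$ and $j=0$, the lemma shows that \eqref{eq:res} is non-zero. This settles the case $|S|=1$, and from now on we assume $|S|\geq2$.

\bigskip
{\it The second step: the vanishing residues.}
Suppose that $S$ is not irreducible. Then there is a partition $S=S_1\sqcup S_2$ into non-empty sets whose ranks on $K$ add up to $k$. Accordingly, $\Psi_S$ is a product, and $Q_S$ is a sum, of a homogeneous function of $t_{S_1}$ and a homogeneous function of $t_{S_2}$. By Lemma \ref{lm:Mellin}(iv) we get $\M[g_S]=0$.

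Suppose that $\rho(S)=k$. Then for every $x$ the equations $\ell_e(x+z)=0$ $(e\in S)$ have a solution $z\in K\otimes\R^d$. So $Q_S=0$, and $g_S=0$ for $j\geq1$.

Thus conditions (i) and (iii) are necessary.

\bigskip
{\it The third step: the other residues do not vanish.}
Assume (i), (ii) and (iii). In this step, rank and dependence refer to the restrictions of the forms to $K$. A \emph{circuit} is a minimal dependent set.

For $R\subset S$ we define $\Psi_R$, $Q_R$ and $g_R$ as above, using only the forms indexed by $R$ and keeping $F$ and $K$ fixed. The determinant $\Psi_R$ is taken on the quotient of $K$ by the common kernel of these forms. Each $g_R$ is tame by Lemma \ref{lm:tame}.

First let $C\subset S$ be a circuit, with relation $\sum_{e\in C}c_e\ell_e|_K=0$. Put $\eta=\sum_{e\in C}c_e\ell_e$, which is a form on $\Z^r/K$. From \eqref{eq:Psi} and the Cauchy--Schwarz inequality we obtain
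\begin{equation}\label{eq:circuit}
 \Psi_C=c\prod_{e\in C}t_e^2\sum_{e\in C}\frac{c_e^2}{t_e^2},\qquad
 Q_C(t;x)=|\eta(x)|^2\Bigl(\sum_{e\in C}\frac{c_e^2}{t_e^2}\Bigr)^{-1},
\end{equation}
with $c>0$. For $a>0$ and $\sum_{e\in C}(d-s_e)=2a$, Dirichlet's integral gives
\begin{equation}\label{eq:Dirichlet}
 \M\Bigl[\prod_{e\in C}t_e^{-d}\Bigl(\sum_{e\in C}\frac{c_e^2}{t_e^2}\Bigr)^{-a}\Bigr]
 =\frac{2^{1-|C|}}{\Gamma(a)}\prod_{e\in C}|c_e|^{s_e-d}\,\Gamma\Bigl(\frac{d-s_e}{2}\Bigr).
\end{equation}
The integral converges when all $\Re s_e<d$.

Since $S$ is connected and $|S|\geq2$, it contains a circuit. If $j\geq1$, then $\rho(S)>k$, so some linear relation among the $\ell_e$ $(e\in S)$ holds on $K$ but not on $\Z^r$. The relations on $K$ are spanned by those of circuits, so in this case we may choose $C$ with $\eta\neq0$. By Lemma \ref{lm:nonzero} we can fix $\bs_F$, with large real parts, such that
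\[
 \sideset{}{'}\sum_{x\in L/L_F}\chi(x)|\eta(x)|^{2j}\prod_{f\in F}|\ell_f(x)|^{-s_f}\neq0.
\]
Then \eqref{eq:circuit} and \eqref{eq:Dirichlet} with $a=d/2+j$ show that $\M[g_C]\neq0$.

We now claim the following.
{\it If $\emptyset\neq R\subsetneq S$ and $\M[g_R]\neq0$, then $\M[g_{R'}]\neq0$ for some $R'$ with $R\subsetneq R'\subset S$.}

Since $S$ is connected, some circuit meets both $R$ and $S\setminus R$. Choose such a circuit for which the part $T$ outside $R$ is minimal, and put $R'=R\sqcup T$. The set $T$ is independent, being a proper subset of a circuit.

On the common kernel of the forms of $R$ in $K$, the set $T$ is dependent. It is in fact a circuit there. For if a proper subset $T_1\subset T$ were dependent there, then $R\cup T_1$ would contain a circuit meeting $T_1$. This circuit would also meet $R$, because $T_1$ is independent, contrary to the choice of $T$.

Let $\Phi(t_T)$ be the determinant attached to this circuit $T$, which has rank $|T|-1$. Formulas \eqref{eq:circuit} and \eqref{eq:Dirichlet} with $a=d/2$ give $\M[\Phi^{-d/2}]\neq0$. This includes the case $|T|=1$, where $\Phi=1$.

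Replace $t_T$ by $\eps t_T$ and let $\eps\to0$. Expanding the determinant in blocks, we find
\[
 \Psi_{R'}=\eps^{2(|T|-1)}\bigl(\Psi_R\Phi+o(1)\bigr).
\]
Also $Q_R\leq Q_{R'}\leq Q_R+O(\eps^2)$. The sum in \eqref{eq:g} is a linear functional on the finite-dimensional space of polynomials of degree $2j$ in $x$, so it commutes with this limit. Therefore
\begin{equation}\label{eq:lead}
 (g_{R'})_{T,m}=\Phi(t_T)^{-d/2}g_R(t_R),\qquad m=-d(|T|-1).
\end{equation}

Next replace $t_T$ by $\lambda t_T$ and let $\lambda\to\infty$. Since $T$ is independent, it is contained in a basis of $R'$, and \eqref{eq:Psi} gives $\Psi_{R'}\gg\lambda^{2|T|}$. For the same reason we can choose $z$ with $\ell_e(x+z)=0$ for all $e\in T$, so $Q_{R'}$ remains bounded. Hence $g_{R'}=O(\lambda^{-d|T|})$. If $h$ is the degree of $g_{R'}$, this means
\[
 g_{R'}(t_T,\eps t_R)=O(\eps^{h+d|T|})\qquad(\eps\to0).
\]
Since $h-m<h+d|T|$, we have $(g_{R'})_{R,h-m}=0$.

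Lemma \ref{lm:residue} and \eqref{eq:lead} now show that $\M[g_{R'}]$ has the non-zero residue $\M[\Phi^{-d/2}]\,\M[g_R]$. This proves the claim.

Starting from $R=C$ and applying the claim repeatedly, we reach $\M[g_S]\neq0$. Since $|S|\geq2$, no factor $\gamma(s_e)$ vanishes identically on \eqref{eq:H}. Hence \eqref{eq:res} is not identically zero, and the proof of Theorem \ref{thm:poles} is complete.\qed

\begin{proof}[Proof of Corollary \ref{cor:conv}]
We may assume that $\bs$ is real and $\chi=1$. Suppose that all the inequalities hold. Then $Z(\bs+(w,\ldots,w);1)$ is a general Dirichlet series in $w$ with positive coefficients. By Theorem \ref{thm:poles} it continues holomorphically to a half-plane containing $w=0$. By Landau's theorem it converges at $w=0$.

Conversely, suppose that $\bs(S)\leq d\,k(S)$ for an irreducible $S$, and put $F=E\setminus S$. Fix $x\in L$ with $\ell_f(x)\neq0$ for all $f\in F$. No form of $S$ vanishes on $K_F$. So there is an open cone in $K_F\otimes\R^d$ on which $|\ell_e(x+z)|\asymp|z|$ for all $e\in S$ and large $|z|$. The sum of $|z|^{-\bs(S)}$ over the points of $L_F$ in this cone diverges.
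\end{proof}

\section{Proof of Theorem \ref{thm:values}}\label{sec-7}

Put $\bs=-2\mathbf n+\eps\mathbf w$ in \eqref{eq:ZM}. The product of the factors $\gamma(s_e)$ is $O(\eps^{|E|})$. Each sector integral has at most a simple pole in each of its $|E|$ variables $z_i$. By the assumption on $\mathbf w$, a sector integral with no pole in $z_1$ at the point in question is $O(\eps^{1-|E|})$. It then contributes nothing to the limit.

If $\sigma_0\neq0$, then $u_1\to0$ means $t_{\sigma_0}\to\infty$. In this limit $\Theta$ decays exponentially, so there is no pole in $z_1$.

The sectors with $\sigma_0=0$ fill the cube $(0,1]^E$. For them $z_1=\bs(E)$, which tends to $-2\mathbf n(E)$. Inclusion and exclusion together with Poisson summation give
\[
 \Theta(\lambda t)\sim\beta+\sum_{D\subset E,\ \rho(D)<r}c_D(t)\,\lambda^{-d(r-\rho(D))}\qquad(\lambda\to0+),
\]
with an exponentially small error. So the expansion of $\Theta-\beta$ in $u_1$ has only negative exponents, and its sector integrals have no pole at $z_1=-2\mathbf n(E)$.

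Only the integral of the constant $\beta$ over the cube remains. It contributes
\[
 \beta\prod_{e\in E}\frac{\gamma(s_e)}{s_e}.
\]
The entire function $\gamma(s)/s$ equals $1$ at $s=0$ and vanishes at $s=-2,-4,\ldots$. The theorem follows.\qed

\section{Proof of Theorem \ref{thm:cone}}\label{sec-8}

Put $\lambda_i(t)=\sum_ea_{ei}t_e$ and $\varphi(y)=1/(e^y-1)$. When all $\Re s_e$ are large, summing geometric series gives
\[
 \zeta_A(\bs)=\prod_{e\in E}\frac1{\Gamma(s_e)}\int_{\R_{>0}^E}f(t)\,t^{\bs}\prod_{e\in E}\frac{dt_e}{t_e},
 \qquad f(t)=\prod_{i=1}^r\varphi(\lambda_i(t)).
\]
For any ordering we have $\lambda_i=\tau p(u)$, where $p$ is a polynomial which is positive on $[0,\infty)^n$, and either $\tau$ or $1/\tau$ is a monomial in $u$ with non-negative exponents. Now $y\varphi(y)$ is smooth at $0$, and $\varphi$ decays rapidly at $\infty$ together with its derivatives. Hence each $\varphi^{(\nu)}(\lambda_i)$ is tame, and so is $f$. Thus
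\[
 \zeta_A(\bs)=\prod_{e\in E}\Gamma(s_e)^{-1}\cdot\M[f](\bs)
\]
is meromorphic, with at most simple poles on hyperplanes $\bs(S)+m=0$.

Fix $\emptyset\neq S\subset E$ and put $F=E\setminus S$. The function $f$ decays exponentially when $t_S$ is scaled to infinity, so Lemma \ref{lm:residue} applies. Let $I$ be the set of those $i$ for which $\lambda_i$ involves only the variables $t_S$. Then $I\subset S(I)\subset S$.

In $f(\eps t_S,t_F)$ we use the Laurent expansion of $\varphi$ at $0$ for $i\in I$, and the Taylor expansion at $\lambda_i(t_F)$ for $i\notin I$. Each coefficient is a finite sum of terms
\[
 \frac{P(t_S)}{\prod_{i\in J}\lambda_i(t_S)}\,b(t_F).
\]
Here $P$ is a homogeneous polynomial, $b$ is tame, and $J\subset I$ is the set of factors from which the polar term is taken.

If $|S|=1$, the poles with $m\geq0$ are cancelled by the gamma factor. A negative exponent occurs only when $S=I=J=\{i\}$, and then $m=-1$. In this case $\zeta_A$ has the factor $\zeta(s_i)$, and the assertion is clear.

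Let $|S|\geq2$. If $S(J)\neq S$, the term is a polynomial in one of the variables $t_S$. If $J$ is disconnected in $\mathcal G$ and $J_1$ is one of its components, the term is a finite sum of functions homogeneous in $t_{S(J_1)}$. In both cases it contributes nothing, by Lemma \ref{lm:Mellin}(iv). Moreover $S(J)=S$ forces $J=I$, because for $1\le i\le r$ the variable $t_i$ occurs only in $\lambda_i$.

So we may assume that $I$ is non-empty and connected, that $S=S(I)$, and that $J=I$. Conversely, every non-empty connected $I$ arises from $S=S(I)$ in this way. The remaining exponents are $m=j-|I|$ with $j\in\N_0$. For large real $\bs_F$ the corresponding residue is
\begin{equation}\label{eq:resA}
 \frac{(-1)^j}{j!}\prod_{e\in S}\frac1{\Gamma(s_e)}\cdot
 \M\Bigl[\frac{P_j}{\prod_{i\in I}\lambda_i}\Bigr](\bs_S),
\end{equation}
where
\[
 P_j(t_S)=\sum_{m_i\geq1\ (i\notin I)}
 \Bigl(\sum_{e\in S}\sum_{i\notin I}a_{ei}m_it_e\Bigr)^j\prod_{e\in F}l_e(m)^{-s_e}.
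\]
The polynomial $P_j$ has non-negative coefficients and does not involve $t_i$ for $i\in I$. It vanishes exactly when $j\geq1$ and no form in $S(I)$ involves an index outside $I$. The latter condition says that $I$ is a component of $\mathcal G$.

Suppose that $P_j\neq0$ but that \eqref{eq:resA} vanishes identically. Differentiate $N-1$ times in each $t_i$ $(i\in I)$. By Lemma \ref{lm:Mellin}(iii) we get
\begin{equation}\label{eq:N}
 \M\Bigl[P_j\prod_{i\in I}\lambda_i^{-N}\Bigr]=0\qquad(N\in\N).
\end{equation}
The Newton polytope of $\prod_{i\in I}\lambda_i$ is the Minkowski sum of the coordinate simplices on the sets $S(\{i\})$. Since $I$ is connected and $S=S(I)$, it has dimension $|S|-1$. By Lemma \ref{lm:Mellin}(i) and (ii), for large $N$ and suitable real $\bs_S$, the left-hand side of \eqref{eq:N} is a convergent integral of a positive function. This is a contradiction. Hence all the stated hyperplanes are poles, which completes the proof of Theorem \ref{thm:cone} and of Corollary \ref{cor:root}.\qed

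\end{document}
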